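# A short proof of the Morris–Martin factorisation of one-cup Gram determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Martin proved that the Gram determinants of the one-cup standard modules of the Kadar–Yu algebras have the form $C\,P_n^{\,d}$, where $C$ is independent of the rank $n$ and $(P_n)$ satisfies the Chebyshev recursion. We give a half-page proof: the last diagonal block of the inverse Gram matrix is scalar by Schur's lemma, and block elimination does the rest. As a separate addition, we compute this scalar. This gives closed formulas for $C$ and $P_n$ and settles two conjectures of Morris and Martin.

## 1. The theorem and its history

The Kadar–Yu algebra $J_{l,n}$ is the subalgebra of the Brauer algebra, with loop parameter $\alpha$, spanned by the diagrams of height at most $l$ [KMY]. Fix $l\ge -1$, put $r=l+2$, and fix a partition $\lambda\vdash r$. Let $S$ be the corresponding Specht module of the symmetric group $\Sigma_r$, and let $d=\dim S$.

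For $n\ge r+2$, let $\Delta_n=\Delta^n_{(n-2,\lambda)}$ be the one-cup standard module of $J_{l,n}$. Let $D_n\in\mathbb C[\alpha]$ be its Gram determinant in a diagram basis. This is defined up to a nonzero constant, and we take it to be monic.

**Theorem 1** (Morris–Martin [MM, §3.2.3]). *There are a monic polynomial $C$ and polynomials $P_n$, $n\in\mathbb Z$, such that*
$$D_n=C\,P_n^{\,d}\qquad\text{for all } n\ge r+2,$$
*and:*

1. *$P_{n+1}=\alpha P_n-P_{n-1}$ for all $n$;*
2. *$P_n$ and $P_{n+1}$ are coprime for all $n$;*
3. *$P_n$ is monic and $\deg P_{n+1}=\deg P_n+1$ for all $n\ge r+2$.*

Conditions 1–3 are the "ramping property for $n\ge l+4$" of [MM]. The recursion is misprinted with a plus sign in [MM, §3.1]; the determinant recursion and the examples there have the minus sign. The polynomials are unique, since $C=\gcd(D_{r+2},D_{r+3})$.

**Previous work.** For $d=1$ the theorem follows by expanding the determinant along its last row; see [KM, §5.2] for $l=0$ and [MM, §3.2.2]. The difficulty is to obtain the $d$-th power when $d>1$. The only proof I know is that of [MM], which has five stages:

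- It introduces a $d$-parameter family of truncated Gram matrices, with a recursion in each parameter.
- It constructs a vector killed by all caps but one.
- It applies Young symmetrisers to this vector and studies the coordinates of the results.
- It uses these vectors in row reductions to show that the $d$ recursions have the same reduced solution.
- It proves by contradiction that the product of the $d$ resulting factors divides the determinant.

**What is new.** Our proof uses the same two features of the Gram matrix as [MM], namely its tridiagonal tail and its $\Sigma_r$-symmetry. However, we eliminate a whole $d\times d$ block at a time, which preserves the symmetry. The $d$-th power is then just the determinant of a scalar matrix, and none of the five stages is needed. Block elimination itself is standard; see [Mo] for block tridiagonal determinants.

Section 2 recalls the definition of the Gram matrix, and Section 3 is the complete proof of Theorem 1. Sections 4 and 5, which that proof does not use, contain the closed formulas and the proofs of the two conjectures.

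## 2. The Gram matrix

We recall the standard construction of $\Delta_n$ from [KMY, §4], in the notation of [MM, §3.2.1].

Choose a basis of $S$, orthonormal for its invariant form, in which $\Sigma_r$ acts by real orthogonal matrices $\rho(g)$. We regard a permutation as a diagram on any larger number of strands by adding vertical strands on the right.

For a two-element set $a\subset\{1,\dots,n\}$, let $u_a$ be the diagram with $n$ top points and $n-2$ bottom points that has a cup on $a$ and joins the other points in order. The cups of height at most $l$ are:

- the *head cups*, which are all $a\subset\{1,\dots,r+1\}$;
- the *tail cups* $\{r+1,r+2\},\{r+2,r+3\},\dots,\{n-1,n\}$.

Then $\Delta_n=\bigoplus_a u_aS$, summed over these cups, with scalars extended to $\mathbb C[\alpha]$. Diagrams act by stacking. A loop gives a factor $\alpha$, a permutation of the propagating lines acts on $S$, and a loss of propagating lines gives $0$. The form is
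$$\langle u_av,u_bw\rangle=\langle v,\,u_a^*u_b\,w\rangle,$$
where $*$ is the vertical flip. So the Gram matrix $G_n$ is symmetric, with $d\times d$ blocks
$$
(G_n)_{ab}=\begin{cases}\alpha I& \text{if } a=b,\\ \rho(u_a^*u_b)&\text{if } |a\cap b|=1,\\ 0&\text{if } a\cap b=\emptyset.\end{cases}
$$

Order the cups as listed. Write $G_{r+1}$ for the submatrix indexed by the head cups, and put $D_{r+1}=\det G_{r+1}$. For every $n\ge r+1$, the matrix $G_n$ is $\alpha I$ plus a constant matrix. Hence $\det G_n$ is monic and equals $D_n$, the matrix $G_n$ is invertible over $\mathbb C(\alpha)$, and $G_n^{-1}\to0$ as $\alpha\to\infty$.

Adding a strand on the right changes no block. For $n\ge r+3$, the only other cup meeting $\{n-1,n\}$ is $\{n-2,n-1\}$, and the zigzag they form is the identity. Therefore
$$
G_n=\begin{pmatrix}G_{n-1}&B_n\\ B_n^{T}&\alpha I\end{pmatrix}\quad(n\ge r+2),
\qquad B_n^T=(0\ \cdots\ 0\ \ I)\quad (n\ge r+3).\tag{1}
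$$

## 3. Proof of Theorem 1

**Block elimination.** For $n\ge r+2$, let $F_n=\alpha I-B_n^TG_{n-1}^{-1}B_n$ be the Schur complement of $G_{n-1}$ in $G_n$. Then $\det G_n=\det G_{n-1}\det F_n$, and the last diagonal block of $G_n^{-1}$ is $F_n^{-1}$. With (1), this gives
$$
D_n=D_{n-1}\det F_n,\qquad F_{n+1}=\alpha I-F_n^{-1}.\tag{2}
$$

**The matrix $F_{r+2}$ is scalar.** An element $g\in\Sigma_r$ permutes the head cups and satisfies $g\,u_{\{r+1,r+2\}}=u_{\{r+1,r+2\}}\,g$. So it acts on $\Delta_{r+2}$ by a matrix of the form $R=\operatorname{diag}(R_0,\rho(g))$. Since $g^*g=1$, we have $R^TG_{r+2}R=G_{r+2}$, or equivalently $R\,G_{r+2}^{-1}R^T=G_{r+2}^{-1}$. The last diagonal block of this equation is
$$\rho(g)\,F_{r+2}^{-1}\,\rho(g)^{-1}=F_{r+2}^{-1}.$$
Schur's lemma, applied at all but finitely many values of $\alpha$, gives $F_{r+2}=fI$ for some $f\in\mathbb C(\alpha)$.

**The polynomials $P_n$.** Write $f=P_{r+2}/P_{r+1}$ in lowest terms, with $P_{r+1}$ monic. As $\alpha\to\infty$ we have $G_{r+1}^{-1}\to0$, so $f-\alpha\to0$. Thus $P_{r+2}$ is monic of degree $\deg P_{r+1}+1$. Define all other $P_n$ by condition 1. The recursion preserves the gcd of consecutive terms, which gives condition 2, and condition 3 follows by induction. By (2) and induction,
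$$
F_n=\frac{P_n}{P_{n-1}}\,I,\qquad\text{and hence}\qquad \frac{D_n}{P_n^{\,d}}=\frac{D_{n-1}}{P_{n-1}^{\,d}}\qquad(n\ge r+2).
$$

**The factor $C$.** The rational function $C=D_n/P_n^{\,d}$ is therefore the same for all $n\ge r+1$. Its denominator divides both $P_{r+1}^{\,d}$ and $P_{r+2}^{\,d}$, which are coprime. So $C$ is a polynomial, and it is monic because $D_n$ and $P_n$ are. ∎

## 4. Closed formulas

In [MM], the polynomials $C$ and $P_n$ are found for each $\lambda$ separately, by computing $D_{r+2}$ and $D_{r+3}$. The proof above shows that it suffices to know $D_{r+1}$ and $f$. We now compute these for all $\lambda$.

Write $S_\mu$ for the Specht module of a partition $\mu$, and $d_\mu$ for its dimension. The content of the box in row $i$ and column $j$ is $j-i$. We use the following classical facts [JK, OV].

- *Branching.* The restriction of $S_\nu$ from $\Sigma_m$ to $\Sigma_{m-1}$ is the sum of the $S_\mu$ with $\mu$ obtained by removing one box from $\nu$.
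- *Pieri's rule.* The module induced from $S_\mu\boxtimes\mathbf 1$, from $\Sigma_m\times\Sigma_2$ to $\Sigma_{m+2}$, is the sum of the $S_\nu$ with $\nu$ obtained by adding two boxes to $\mu$ in different columns.
- *Contents.* The sum $T_m$ of all transpositions in $\Sigma_m$ acts on $S_\nu$ as the sum of the contents of $\nu$.
- *Young's orthogonal form.* The diagonal entry of $(i\ \,i{+}1)$ at a standard tableau is $1/(x-y)$, where $x$ and $y$ are the contents of the boxes holding $i+1$ and $i$.

Let $\mathcal A$ be the set of pairs $(\mu,\nu)$ in which $\mu$ is $\lambda$ with one box removed, and $\nu$ is $\mu$ with two boxes added in different columns. Put
$$h_{\mu\nu}=(\text{sum of the contents of the two boxes of }\nu/\mu)-1 .$$
Let $\mathcal A_0\subset\mathcal A$ consist of the pairs with $\lambda\subset\nu$. For such a pair, let $x$ and $y$ be the contents of $\nu/\lambda$ and $\lambda/\mu$, and put
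$$
w_{\mu\nu}=\frac{r\,d_\mu d_\nu}{(r+1)\,d^2}\Big(1+\frac1{x-y}\Big).
$$
The integer $x-y$ is nonzero, and it could equal $-1$ only if the two boxes shared a column. So $w_{\mu\nu}>0$.

**Theorem 2.** *We have $P_{r+1}=\prod_h(\alpha+h)$, where $h$ runs over the distinct values of $h_{\mu\nu}$ on $\mathcal A_0$. Moreover,*
$$
\frac{P_r}{P_{r+1}}=\sum_{(\mu,\nu)\in\mathcal A_0}\frac{w_{\mu\nu}}{\alpha+h_{\mu\nu}},
\qquad
C=P_{r+1}^{-d}\prod_{(\mu,\nu)\in\mathcal A}(\alpha+h_{\mu\nu})^{d_\nu}.
$$

*Proof.* Work with real Specht modules. Let $W=\bigoplus_{a\text{ head}}u_aS\subset\Delta_{r+2}$, with the Euclidean inner product $(\cdot,\cdot)$ in which our basis is orthonormal. Regard $H=G_{r+1}$ as an operator on $W$ depending on $\alpha$, and $B=B_{r+2}$ as a map $S\to W$.

*Decomposition of $W$.* Each head diagram joins the last top point to the last bottom point. So for $g\in\Sigma_{r+1}$ we have $gu_a=u_{g(a)}\pi$ with $\pi\in\Sigma_{r-1}$. This defines an orthogonal action of $\Sigma_{r+1}$ on $W$.

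Put $u=u_{\{r,r+1\}}$ and $s=(r\ \,r{+}1)$. Then $su=u$, and $gu=ug$ for $g\in\Sigma_{r-1}$. Write $S=\bigoplus_\mu S_\mu$ by branching. The subspace $W_\mu=\bigoplus_a u_aS_\mu$ is induced from $S_\mu\boxtimes\mathbf 1$. Pieri's rule therefore gives an orthogonal decomposition
$$W=\bigoplus_{(\mu,\nu)\in\mathcal A}W_{\mu\nu},\qquad W_{\mu\nu}\subset W_\mu,\quad W_{\mu\nu}\cong S_\nu .$$

*Eigenvalues of $H$.* This calculation is known from the Brauer algebra [HW, DWH]. Let $t_a$ be the transposition of the pair $a$, and fix a head cup $b$. Stacking diagrams gives
$$
t_bu_b=u_b,\qquad \sum_{a\cap b=\emptyset}t_au_b=u_bT_{r-1},\qquad t_{a\triangle b}\,u_b=u_au_a^*u_b\quad\text{if }|a\cap b|=1,
$$
where $a$ ranges over head cups. The map $a\mapsto a\triangle b$ permutes the head cups that meet $b$ in one point. Adding these identities gives
$$H(u_bv)=(\alpha-1+T_{r+1})\,u_bv-u_bT_{r-1}v.$$
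So $H$ acts on $W_{\mu\nu}$ as $\alpha+h_{\mu\nu}$. Since $C=\det H/P_{r+1}^{\,d}$, this proves the formula for $C$. It also gives
$$
\frac{P_r}{P_{r+1}}\,I=(\alpha-f)I=B^TH^{-1}B=\sum_{(\mu,\nu)\in\mathcal A}\frac{(\Pi_{\mu\nu}B)^T(\Pi_{\mu\nu}B)}{\alpha+h_{\mu\nu}},\tag{3}
$$
where $\Pi_{\mu\nu}$ is the orthogonal projection onto $W_{\mu\nu}$.

*The numerators in (3).* The equation $R^TG_{r+2}R=G_{r+2}$ of Section 3 shows that $B$ is $\Sigma_r$-equivariant. The vector $Bv$ is supported on the cups $\{i,r+1\}$, and its component at $\{r,r+1\}$ is $uv$. Hence
$$Bv=\sum_{g\in\Sigma_r/\Sigma_{r-1}}g\,u\,g^{-1}v.\tag{4}$$

Fix $(\mu,\nu)$ and write $\Pi=\Pi_{\mu\nu}$. If $\lambda\not\subset\nu$, then $\Pi B=0$ by branching. Otherwise $\Pi B=\beta\iota$, where $\beta\in\mathbb R$ and $\iota:S\to W_{\mu\nu}$ is an isometric $\Sigma_r$-embedding. We show that $\beta^2=w_{\mu\nu}$.

The map $\phi(v)=\Pi(uv)$ is $\Sigma_{r-1}$-equivariant and vanishes on the summands of $S$ other than $S_\mu$. By Schur's lemma, $\phi^T\phi$ and $\iota^T\phi$ act on $S_\mu$ as scalars, say $\kappa$ and $\gamma$. Take the trace of $\Pi$ over the $\binom{r+1}2$ translates of $uS_\mu$, and take the trace of $\iota^T\Pi B$ using (4). This gives
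$$d_\nu=\binom{r+1}{2}d_\mu\,\kappa,\qquad \beta\, d=r\,d_\mu\,\gamma.\tag{5}$$

By Pieri's rule and Frobenius reciprocity, the $\Sigma_{r-1}$-maps $S_\mu\to W_{\mu\nu}$ whose image is fixed pointwise by $s$ form a one-dimensional space. So $\psi=\frac12(1+s)\iota$ is proportional to $\phi$ on $S_\mu$. For a unit Young basis vector $v\in S_\mu$ we have $\gamma=(\iota v,\phi v)=(\psi v,\phi v)$. By proportionality and Young's orthogonal form,
$$
\gamma^2=\kappa\,\|\psi v\|^2=\frac\kappa2\big(1+(\iota v,s\,\iota v)\big)=\frac\kappa2\Big(1+\frac1{x-y}\Big).
$$
With (5), this gives $\beta^2=w_{\mu\nu}$.

Thus (3) is the stated formula for $P_r/P_{r+1}$. All the $w_{\mu\nu}$ are positive, so no pole cancels. As $P_r$ and $P_{r+1}$ are coprime, $P_{r+1}$ is as stated. ∎

**Example.** For $\lambda=(2,1)$, the four pairs in $\mathcal A_0$ give $(h,w)=(0,\frac34),(-2,\frac34),(2,\frac98),(-2,\frac38)$. Hence
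$$P_4=\alpha(\alpha^2-4),\qquad P_3=3(\alpha^2-1),\qquad P_5=\alpha^4-7\alpha^2+3.$$
Also $\det H=\alpha^3(\alpha-2)^5(\alpha+2)^3(\alpha+4)$, so $C=\alpha(\alpha-2)^3(\alpha+2)(\alpha+4)$. These agree with the direct computation in [MM, §3.3].

## 5. Two conjectures of Morris and Martin

**Corollary 3** (conjectured in [MM, §3.3]). *For every $\lambda$, the polynomials $C$ and $P_n$ have integer coefficients, and all roots of $C$ are integers.*

*Proof.* Both $C$ and $P_{r+1}$ are monic divisors of $\prod_{\mathcal A}(\alpha+h_{\mu\nu})^{d_\nu}$. So they have integer roots and integer coefficients.

The representation $\rho$ is conjugate to an integral one. Conjugating every block of $G_{r+2}$ accordingly shows that $D_{r+2}\in\mathbb Z[\alpha]$. Its monic divisor $P_{r+2}=\alpha P_{r+1}-P_r$ has rational coefficients by Theorem 2, and hence integer coefficients by Gauss's lemma. The recursion gives the claim for all other $P_n$. ∎

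**Corollary 4** (conjectured in [MM, §4.2]). *For $n\ge r+1$, the roots of $P_n$ are real and simple. The number of roots outside $[-2,2]$ is constant for large $n$. The roots in $[-2,2]$ of the $P_n$, $n\ge r+2$, are together dense in $[-2,2]$.*

*Proof.* We show by induction on $n\ge r+1$ that $P_n$ has only simple real roots $z_i$, and that $P_{n-1}/P_n=\sum_i c_i/(\alpha-z_i)$ with all $c_i>0$. Theorem 2 is the case $n=r+1$. Given the claim for $n$, the function
$$\frac{P_{n+1}}{P_n}=\alpha-\sum_i \frac{c_i}{\alpha-z_i}$$
has positive derivative. It runs from $-\infty$ to $+\infty$ on each of the $\deg P_n+1$ intervals cut out by the $z_i$. So $P_{n+1}$ has one simple root in each interval, and $P_n/P_{n+1}$ has positive residues. This completes the induction.

Because the roots interlace in this way, the number of roots above $2$ and the number below $-2$ are nondecreasing in $n$.

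To bound these numbers, we evaluate at Chebyshev nodes, as in [MM, §4.1]. At $\alpha=2\cos\theta$, the recursion gives
$$\sin\theta\;P_{r+1+k}=\sin(k\theta)\,P_{r+2}-\sin((k-1)\theta)\,P_{r+1}.$$
Let $k\ge3$ and $x_j=2\cos(j\pi/k)$ for $0<j<k$. Then $P_{r+1+k}(x_j)=(-1)^jP_{r+1}(x_j)$.

Put $m=\deg P_{r+1}$. At most $2m$ of the $k-2$ intervals $[x_{j+1},x_j]$ contain a root of $P_{r+1}$. On each of the others, $P_{r+1+k}$ changes sign and so has an interior root. Since $\deg P_{r+1+k}=m+k$, at most $3m+2$ of its roots lie outside $[-2,2]$. This number is nondecreasing and bounded, so it is eventually constant.

Finally, for large $k$, any given nonempty open subinterval of $[-2,2]$ contains more than $2m$ of the intervals $[x_{j+1},x_j]$. It therefore contains a root of $P_{r+1+k}$. ∎
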